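# The Exact Rate of the Marčenko–Pastur Approximation in Multidimensional Irregular Sampling

Claude

*Autonomous unpublished manuscript*

**Abstract.** When a $d$-dimensional field is estimated linearly from noisy samples at random positions, the mean square error (MSE) is determined by the eigenvalues of a random multilevel Toeplitz matrix. Nordio, Chiasserini and Viterbo proved that the asymptotic distribution of these eigenvalues tends to the Marčenko–Pastur law as $d\to\infty$. We determine the leading error term, uniformly on the real line. In particular, the Kolmogorov distance between the two laws is asymptotic to $\frac1{4\pi}(2/3)^d$, for every ratio $\beta\in(0,1]$ of harmonics to samples. The expansion also holds for finite bandwidths above an absolute constant. As an application, we obtain the first correction to the Marčenko–Pastur formula for the MSE, with a remainder that is uniform in the signal-to-noise ratio.

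## I. Introduction

Consider sensors scattered at random over a $d$-dimensional region, each reporting a noisy value of a band-limited field. The error of the best linear estimate of the field is an integral against the eigenvalue distribution of the sampling matrix. No closed form is available for this distribution. Nordio, Chiasserini and Viterbo [1] computed its moments, deduced that it converges to the Marčenko–Pastur law [2] as $d\to\infty$, and proposed that law as a substitute in finite dimension.

This paper determines the error of the substitution. The moment formula in [1] suggests the order $(2/3)^d$, but it controls only fixed polynomials. A bound of this order for distribution functions requires information on spectral intervals shorter than $(2/3)^d$.

After describing the model (Section III) and the method (Section IV), we study the resolvent of the sampling matrix down to the scale $e^{-4d}$ (Section V). We then derive the expansion of the distribution function (Section VI) and apply it to the MSE (Section VII).

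## II. Related work and main contributions

The sampling matrix is the Gram matrix of a $d$-fold random Vandermonde matrix. Ryan and Debbah [3] developed the moment calculus for $d=1$. Tucci and Whiting studied the limit law [4] and the extreme singular values, including the largest one for general $d$ [5]. The limit theorem of [1] was extended to jittered grids in [6]. We know of no earlier rate in $d$ for the convergence of the distribution functions.

Marčenko–Pastur theorems for columns with dependent entries usually rely on concentration of quadratic forms. This is the hypothesis of Bai and Zhou [7], and a quantitative version gives the optimal local law of Fan, Ma, Paquette and Wang [8]. It fails in our model for every $d$ (Section III-C). Rates are also known for matrices built from linear codes of dual distance at least five [9]. That condition excludes the additive relations between frequencies that produce our main term.

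The work closest in method is that of Black, Drogin and Hernández [10] on the Anderson model. They control resolvent fluctuations by a Poincaré inequality and an $\ell^4$ norm, and they use the "$T$-equation" of Erdős, Knowles, Yau and Yin [11] for squared resolvent entries. We use both ideas. Other borrowed tools are credited where they appear.

### A. Main results

1. We expand the eigenvalue distribution function uniformly on $\mathbb R$, including the spectral edges and the case $\beta=1$ (Theorem VI.1). This gives the exact asymptotics of the Kolmogorov and Wasserstein distances to the Marčenko–Pastur law.
2. We show that the bandwidth need not tend to infinity before $d$ does. It only has to exceed an absolute constant.
3. We find the leading error of the MSE formula of [1], uniformly over all noise levels (Corollary VII.1).

## III. Preliminaries

*Notation:* Inner products are conjugate-linear in the first argument. The letter $c$ denotes positive absolute constants, while $C$ and the constants in $O(\cdot)$ may depend on $\beta$. The letter $\Omega$ denotes a deterministic factor bounded by $e^{Cd^4}$. All of these may change from line to line. For complex $Y$, $\operatorname{Var}Y=\mathbb E|Y-\mathbb EY|^2$.

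### A. The sampling model

Fix $\beta\in(0,1]$ and put
$$\rho=1/\beta,\qquad N=2M+1,\qquad n=N^d,\qquad r=\lceil\rho n\rceil .$$
Let $\mathbf x_1,\dots,\mathbf x_r$ be independent and uniform in $[0,1)^d$. For $\boldsymbol\ell\in\{-M,\dots,M\}^d$, set
$$(\mathbf G_d)_{\boldsymbol\ell,q}=n^{-1/2}e^{-2\pi\mathrm i\,\boldsymbol\ell\cdot\mathbf x_q},\qquad \mathbf T_d=\beta\,\mathbf G_d\mathbf G_d^\dagger .$$
Let $F^M_{d,\beta}$ be the expected empirical distribution function of the eigenvalues of $\mathbf T_d$.

### B. Previous results

As $M\to\infty$, the $p$-th moment of $F^M_{d,\beta}$ converges to a sum of terms in $[0,1]$, indexed by the partitions of $\{1,\dots,p\}$ [1]. The limit is at most $p^p$, so by Carleman's criterion $F^M_{d,\beta}$ has a weak limit $F_{d,\beta}=F^\infty_{d,\beta}$.

The main theorem of [1] says that $F_{d,\beta}$ converges, as $d\to\infty$, to the Marčenko–Pastur distribution $F_{\infty,\beta}$. Its density is
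$$\frac{\sqrt{(c_1-x)(x-c_2)}}{2\pi\beta x}\quad\text{on }[c_2,c_1],\qquad c_1,c_2=(1\pm\sqrt\beta)^2 .$$
For an uncorrelated field spectrum and signal-to-noise ratio $1/\alpha$, the normalized average error of the optimal linear filter is [1]
$$\mathrm{MSE}=\int\frac{\alpha\beta}{x+\alpha\beta}\,dF^M_{d,\beta}(x).\tag{1}$$

### C. Kernel form of the model

Let $\mathbb T=\mathbb R/N\mathbb Z$, with Lebesgue measure, and let
$$k(x)=\frac{\sin\pi x}{N\sin(\pi x/N)},\qquad K(x)=\prod_{j=1}^dk(x_j),\qquad u_w=K(\cdot-w).$$
We call a function *band-limited* if its frequencies in each variable lie in $\{-M,\dots,M\}/N$. Let $\mathcal H\subset L^2(\mathbb T^d)$ be the space of these functions. The orthogonal projection $P$ onto $\mathcal H$ is convolution with $K$. We have $\|u_w\|_2=1$ and $\langle u_w,g\rangle=g(w)$ for $g\in\mathcal H$. Thus $\|g\|_q\le\|g\|_2$ for $q\ge2$, and $\int u_wu_w^\dagger\,dw=I$ on $\mathcal H$.

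In the Fourier basis, $\mathbf G_d\mathbf G_d^\dagger$ is the operator
$$R=\sum_{w}u_wu_w^\dagger,\tag{2}$$
where $w$ runs over the points $N\mathbf x_q$. Counting the solutions of $\ell_1+\ell_2=\ell_3+\ell_4$ gives
$$\epsilon:=\int K^4=\Big(\frac23+\frac1{3N^2}\Big)^d .\tag{3}$$
For $M=\infty$ we put $\epsilon=(2/3)^d$.

The quadratic form of the contraction $P\cos(2\pi x_1/N)P$ at $u_w$ equals $(1-1/N)\cos(2\pi w_1/N)$. Quadratic forms therefore do not concentrate.

## IV. Method of analysis

The proof has four steps.

*(i)* We discard a negligible fraction of the samples, so that the remaining vectors $u_w$ are pairwise almost orthogonal.

*(ii)* We show that if the resolvent entries are close to their predicted values, then its columns are spread out. For this we apply the $T$-equation in a small fraction of the coordinates and integrate over the others.

*(iii)* An uncertainty inequality in the other coordinates shows that such columns have exponentially small $L^4$ norm. This makes the entries concentrate, and we can repeat the argument closer to the real axis.

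*(iv)* We compute the variance of a diagonal entry to leading order. It gives the correction to the Stieltjes transform, which we then invert.

## V. The resolvent of the sampling matrix

### A. An inequality for band-limited functions

**Lemma V.1.** There is an absolute $\vartheta\in(0,1/3)$ such that, with $s=1+\vartheta$, every band-limited $g$ on $\mathbb T^j$ with $N\ge7$ satisfies
$$\|g\|_{2s}^{2s}\le0.65^{\vartheta j}\,\|g\|_2^{2s}.$$

*Proof:* See Appendix A. ∎

The inequality $0.65<2/3$ is what will allow us to isolate the main term.

### B. Separated samples

We have $0\le k(x)\le1-x^2/2$ for $|x|\le1$, and $|k(x)|\le1/(2|x|)$ for $|x|\le N/2$. We can therefore fix an absolute $\kappa\in(0,\vartheta/1000]$ such that $\int|k|^{1/\kappa}\le e^{-202}$ for all $N\ge3$. Put
$$\lambda=e^{-\kappa d},\qquad \nu=\lambda^{-2/3},\qquad t=\lceil\lambda^{-1/10}\rceil .$$
For the rest of this section and in Appendices B–E, $d$ is large in terms of $\beta$, and $N_0\le N\le e^{25d}$ for a large absolute constant $N_0$.

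Let $D$ be the least integer with $(3/\min\{N,t\})^{D\vartheta/s}\le e^{-9d}$. Write $x=(x',x'')\in\mathbb T^D\times\mathbb T^{d-D}$ and $K(x)=K'(x')K''(x'')$. Since $\|k\|_1=O(\log N)$, we can choose $N_0$ so that
$$D\le d/100,\qquad \|K'\|_q\le t\quad(1\le q\le\infty).\tag{4}$$
Indeed, $\log\|K'\|_1=O(D\log\log N)$. If $N\le t$, then $D=O(1+d/\log N)$. If $N>t$, then $D=O(1)$.

The *profile* of a function $g$ is $x'\mapsto\|g(x',\cdot)\|_2$. We write $\|g\|_{p,2}$ for the $L^p$ norm of the profile. The profile of $Pg$ is at most the convolution of $|K'|$ with that of $g$. Hence, by Young's inequality,
$$\|Pg\|_q\le\|Pg\|_{q,2}\le t\,\|g\|_{p,2}\qquad(2\le p\le q\le\infty).\tag{5}$$

Let $\mathcal B=\{x:|K(x)|>\lambda\}$. By Markov's inequality with exponent $1/\kappa$, the set $\mathcal B$ and each of its slices $\{x'':(x',x'')\in\mathcal B\}$ have volume at most $e^{-100d}$.

Let $\Pi$ be a Poisson process of intensity $\rho$ on $\mathbb T^d$. Let $\Xi$ have the law of $\Pi$ conditioned on no two points having their difference in $\mathcal B$. This law is translation invariant. Since $\mathcal B\supset[-\frac1{10d},\frac1{10d}]^d$, we always have $\#\Xi\le e^{Cd^2}$.

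A location $w$ is *free* if $w\notin\Xi+\mathcal B$, and $\chi(w)$ is the indicator of this event. For a function $Y$ of the configuration, write $Y^w=Y(\Xi\cup\{w\})$ and $\nabla_wY=Y^w-Y$. Mecke's formula for $\Pi$ gives
$$\mathbb E\sum_{w\in\Xi}Y(w,\Xi)=\rho\,\mathbb E\int\chi(w)\,Y(w,\Xi\cup\{w\})\,dw.\tag{6}$$

**Lemma V.2.**

1. There is a coupling with $\Xi\subset\Pi$. Consequently $\mathbb P(w\text{ is not free})\le\rho e^{-100d}$ and $\mathbb E\#(\Pi\setminus\Xi)\le\rho^2e^{-100d}n$.
2. Every bounded $Y$ satisfies
$$\operatorname{Var}Y\le2\rho\,\mathbb E\int\chi(w)|\nabla_wY|^2dw.\tag{7}$$
The same holds conditionally on two given locations $x,y$ being free, with the integral restricted to $w\notin\{x,y\}+\mathcal B$.
3. For each $x'$, with probability at least $1-\exp(-e^d)$, all band-limited $g$ on $\mathbb T^{d-D}$ satisfy
$$\int(1-\chi(x',x''))\,|g(x'')|^2dx''\le e^{-60d}\|g\|_2^2.\tag{8}$$

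*Proof:* See Appendix B. ∎

### C. Adding one sample

Let $R$ now be the sum (2) over $\Xi$. We work in the domain
$$\mathcal D=\{z=E+\mathrm i\eta:\ |E|\le5\rho,\ e^{-4d}\le\eta\le e^{d^3}\}.$$
The Stieltjes transform $m(z)=\int(x-z)^{-1}dF_{\infty,\beta}(\beta x)$ solves $z=-1/m+\rho/(1+m)$ [2]. With $a=m/(1+m)$ and $z_\pm=(1\pm\sqrt\rho)^2$, this gives
$$z=1+\rho-\frac1a-\rho a,\qquad \rho|a|^2<1,\qquad (1-\rho a^2)^2=a^2(z-z_+)(z-z_-).\tag{9}$$
Define
$$\Gamma=m^{-1}(R-z)^{-1},\qquad \psi_y=\Gamma u_y,\qquad \Gamma(x,y)=\psi_y(x),\qquad \Delta(x,y)=\Gamma(x,y)-K(x-y).$$
Since $K$ is real, $\Gamma(x,y)=\Gamma(y,x)$. The Sherman–Morrison formula gives
$$\psi_y^w=\psi_y-b(w)\psi_y(w)\psi_w,\qquad m\psi^w_y(w)=b(w)\psi_y(w),\qquad b(w)=\frac a{1+a\Delta(w,w)}.\tag{10}$$
Using $|m|\le1/\eta$, $1/|m|\le C+\eta$ and $b(w)=m(1-m\Gamma^w(w,w))$, we obtain for every configuration
$$\|\Gamma\|\le Ce^{4d},\qquad |b(w)|\le2e^{8d}.\tag{11}$$

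The equation for $m$ implies $\Gamma=I+\rho a\Gamma-mR\Gamma$. Combining this with (6) and (10), we find that every bounded random vector $v=v(\Xi)\in\mathcal H$ satisfies
$$\mathbb E\langle v,\psi_y\rangle=\mathbb E\langle v,u_y\rangle+\rho\,\mathbb E\int\Big(a\,\overline{v(w)}-\chi(w)b(w)\overline{v^w(w)}\Big)\psi_y(w)\,dw.\tag{12}$$

### D. Resolvent estimates

**Lemma V.3.** Let $z\in\mathcal D$ and $\xi\ge2^{-\nu}$. Suppose that
$$\mathbb P\big(x,y\text{ free},\ |\Delta(x,y)|>4\lambda\big)\le\xi\qquad\text{for all }x,y.\tag{13}$$
Then $\mathbb P\big(y\text{ free},\ \|\psi_y\|_{2s,2}>t^3\big)\le\Omega\xi$ for all $y$.

*Proof:* See Appendix C. ∎

**Lemma V.4.** For all $z\in\mathcal D$ and all $x,y$,
$$\mathbb P\big(x,y\text{ free},\ |\Delta(x,y)|>\lambda\big)\le e^{-\nu/2}.$$

*Proof:* See Appendix D. ∎

**Lemma V.5.** Let $\tilde m(z)=n^{-1}\mathbb E\operatorname{Tr}(R-z)^{-1}$ and $m_1=\rho^2a^5/(1-\rho a^2)$. On $\mathcal D$,
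$$|\tilde m-m-\epsilon m_1|\le\frac C{\eta+\sqrt\eta}\Big(\epsilon e^{-cd}+\frac{\epsilon^2}{\epsilon+\min\{\eta,1\}}\Big).$$

*Proof:* See Appendix E. ∎

## VI. Rate of convergence to the Marčenko–Pastur distribution

Let $H_\beta$ vanish outside $[c_2,c_1]$, and on that interval set
$$H_\beta\big(1+\beta+2\sqrt\beta\cos\varphi\big)=-\frac{\sin4\varphi}{4\pi},\qquad0\le\varphi\le\pi .$$

**Theorem VI.1.** There are absolute constants $c>0$ and $M_0$ with the following property. For every $\beta\in(0,1]$ there is a constant $C$ such that, for all $d\ge1$ and $M_0\le M\le\infty$,
$$\sup_{x\in\mathbb R}\big|F^M_{d,\beta}(x)-F_{\infty,\beta}(x)-\epsilon H_\beta(x)\big|\le C\epsilon e^{-cd},\tag{14}$$
where $\epsilon$ is given by (3).

*Proof:* By enlarging $C$, we may assume that $d$ is large. Put $\Phi(x)=F_{\infty,\beta}(\beta x)+\epsilon H_\beta(\beta x)$. This function is bounded and Hölder continuous with exponent $1/2$, uniformly in $d$ and $M$.

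The function $\rho^2a^4/4$ is analytic in the upper half-plane, continuous up to the real axis, and vanishes at infinity. On the real axis, $a$ is real outside $[z_-,z_+]$, and $a=-\rho^{-1/2}e^{-\mathrm i\varphi}$ at $1+\rho+2\sqrt\rho\cos\varphi$. Therefore
$$\frac{\rho^2a^4}4=\int\frac{H_\beta(\beta x)}{x-z}\,dx .$$
By (9), $da/dz=a^2/(1-\rho a^2)$. Differentiating and integrating by parts shows that $d\Phi$ has Stieltjes transform $m+\epsilon m_1$.

Suppose first that $N\le e^{25d}$. Let $F$ be the expected eigenvalue distribution function of $R$. Let a subscript $\eta$ denote convolution with the Cauchy density of scale $\eta$. Then
$$\partial_\eta(F_\eta-\Phi_\eta)(E)=\pi^{-1}\operatorname{Re}(\tilde m-m-\epsilon m_1)(E+\mathrm i\eta).$$
For $|E|\le5\rho$ and $\eta=e^{d^3}$, both $F_\eta(E)$ and $\Phi_\eta(E)$ equal $\frac12+O(e^{-d})$, because $\|R\|\le e^{Cd^2}$. Integrating Lemma V.5 down to $\eta=e^{-4d}$ gives
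$$|F_\eta(E)-\Phi_\eta(E)|\le C\big(d^3\epsilon e^{-cd}+d^3\epsilon^2+\epsilon^{3/2}+e^{-d}\big).$$
The Cauchy density of scale $e^{-4d}$ has mass at most $e^{-2d}$ outside $[-e^{-2d},e^{-2d}]$. Since $F$ is monotone,
$$F_\eta(E-e^{-2d})-e^{-2d}\le F(E)\le F_\eta(E+e^{-2d})+e^{-2d}.$$
Hölder continuity of $\Phi$ now gives $|F-\Phi|\le C\epsilon e^{-cd}$ on $[-4.5\rho,4.5\rho]$, with a smaller $c$. Outside this interval $\Phi$ is $0$ or $1$, so the bound extends to $\mathbb R$ by monotonicity.

Adding one sample changes the empirical distribution function by at most $1/n$. By Lemma V.2, replacing $\Xi$ with $\Pi$ changes $F$ by $O(e^{-100d})$. Replacing $\Pi$ with $r$ independent points changes it by $O(n^{-1/2})=O(e^{-d})$. This proves (14) for $N\le e^{25d}$. Appendix F extends it to larger $N$ and to $M=\infty$. ∎

> **Example 1.** The correction contributes to the fourth moment the amount
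> $$\epsilon\int x^4\,dH_\beta=\frac{16\beta^2\epsilon}\pi\int_0^\pi\cos^3\varphi\,\sin\varphi\,\sin4\varphi\,d\varphi=\beta^2\epsilon .$$
> This agrees with the term $\beta^2(2/3)^d$ that the single crossing partition of four elements contributes in [1].

**Corollary VI.2.** For every $\beta\in(0,1]$, as $d\to\infty$,
$$\sup_x|F_{d,\beta}-F_{\infty,\beta}|\sim\frac1{4\pi}\Big(\frac23\Big)^d,\qquad \int|F_{d,\beta}-F_{\infty,\beta}|\,dx\sim\frac{4(1+\sqrt2)\sqrt\beta}{15\pi}\Big(\frac23\Big)^d .$$

*Proof:* The first statement follows from (14), since $\max|H_\beta|=1/(4\pi)$. For the second, integrate (14) over $[0,Y]$ with $Y=e^{cd/2}$, and use $\int_0^\pi|\sin4\varphi|\sin\varphi\,d\varphi=8(1+\sqrt2)/15$. The integral beyond $Y$ is at most $p^pY^{1-p}$, which is $o(\epsilon)$ for a large fixed $p$. ∎

## VII. Consequences for the reconstruction quality

Let $\theta=1+\beta(1+\alpha)$. Substituting $F_{\infty,\beta}$ in (1) gives the approximation proposed in [1],
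$$\mathrm{MSE}_{\rm MP}=\frac{2\beta-\theta+\sqrt{\theta^2-4\beta}}{2\beta}.$$

**Corollary VII.1.** For $\beta\in(0,1]$, uniformly in $\alpha>0$ and $M_0\le M\le\infty$,
$$\mathrm{MSE}=\mathrm{MSE}_{\rm MP}+\epsilon\,\frac{\alpha\beta^3(1-\mathrm{MSE}_{\rm MP})^4}{\sqrt{\theta^2-4\beta}}+O(\epsilon e^{-cd}).$$

*Proof:* By (1), $\mathrm{MSE}=\int_0^\infty\alpha\beta(x+\alpha\beta)^{-2}F^M_{d,\beta}(x)\,dx$. The weight has integral one for every $\alpha$, so the remainder in (14) carries over unchanged. After an integration by parts, the contribution of $H_\beta$ is
$$\frac{\alpha\beta}\pi\int_0^\pi\frac{\cos4\varphi\,d\varphi}{\theta+2\sqrt\beta\cos\varphi}=\frac{\alpha\beta}{\sqrt{\theta^2-4\beta}}\Big(\frac{\theta-\sqrt{\theta^2-4\beta}}{2\sqrt\beta}\Big)^4,$$
which is the stated coefficient. ∎

The coefficient is positive. At each fixed noise level and for large $d$, the Marčenko–Pastur formula thus underestimates the asymptotic MSE by an amount of exact order $(2/3)^d$.

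## VIII. Conclusions

We have found the exact order and shape of the error in the limit theorem of [1], and the resulting correction to the MSE. The constants $c$, $C$ and $M_0$ have not been optimized, and the theorem does not certify numerical accuracy at $d=2$ or $3$. We have not treated bandwidths below $M_0$ or convergence in total variation.

## Appendix A. Proof of Lemma V.1

The argument is a variant of the entropic uncertainty principle of Maassen and Uffink [12].

Let $j=1$ and $\|g\|_2=1$, and fix $x$. The families $(u_{x+l})$ and $(u_{x+1/2+l})$, $0\le l<N$, are orthonormal bases. Their mutual inner products have modulus at most $1/(N\sin\frac\pi{2N})\le0.642$.

Let $A_0$ be diagonal in the first basis, with entries $|g(x+l)|$. Let $B_0$ be diagonal in the second, with entries $|g(x+\frac12+l)|$. Both have Hilbert–Schmidt norm one, so $\|A_0B_0\|_{\rm HS}\le0.642$. Obtain $A$ and $B$ by raising all diagonal entries below $10^{-3}$ to $10^{-3}$. Then $\|AB\|\le0.644$.

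Positive matrices satisfy $\|A^\vartheta B^\vartheta\|\le\|AB\|^\vartheta$ for $0\le\vartheta\le1$ [13, Theorem IX.2.1]. Hence
$$\begin{aligned}\sum_l\big(|g(x+l)|^{2s}+|g(x+\tfrac12+l)|^{2s}\big)&\le\|A^\vartheta g\|_2^2+\|B^\vartheta g\|_2^2\\&=2\operatorname{Re}\langle g,A^\vartheta B^\vartheta g\rangle+\|(A^\vartheta-B^\vartheta)g\|_2^2\\&\le2\cdot0.644^\vartheta+(1-10^{-3\vartheta})^2 .\end{aligned}$$
The last term is $O(\vartheta^2)$, so the right side is at most $2\cdot0.65^\vartheta$ for small $\vartheta$. Integration over $x\in[0,1)$ proves the case $j=1$.

For general $j$, apply this case in the last variable. Minkowski's inequality gives
$$\int\Big(\int|g(y,x_j)|^2dx_j\Big)^sdy\le\Big(\int\|g(\cdot,x_j)\|_{2s}^2\,dx_j\Big)^s,$$
and the result follows by induction. ∎

## Appendix B. Proof of Lemma V.2

*1)* We use the standard birth-and-death coupling. Let points be born at rate $\rho$ per unit volume and die at rate one. Couple this process with one that rejects births at locations that are not free, starting both from the empty set. The second process is always contained in the first. They converge to their reversible laws, which are those of $\Pi$ and $\Xi$. This gives the coupling. The two bounds follow from $|\mathcal B|\le e^{-100d}$ and (6).

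*2)* This inequality is due to Kondratiev and Lytvynov [14]; see also [15]. We repeat the argument in our setting. It suffices to treat real $Y$. Put
$$\mathcal LY=\sum_{w\in\Xi}\big(Y(\Xi)-Y(\Xi\setminus\{w\})\big)-\rho\int\chi(w)\nabla_wY\,dw .$$
By (6), $\mathcal L$ is a bounded self-adjoint operator with $\mathbb E[Y\mathcal LY]=\rho\,\mathbb E\int\chi(w)(\nabla_wY)^2dw$. Its kernel consists of the constants. Expanding the square and using (6) gives
$$\mathbb E(\mathcal LY)^2=\mathbb E[Y\mathcal LY]+\rho^2\,\mathbb E\iint\chi(v)\chi(w)\Big(1_{v-w\notin\mathcal B}(\nabla_v\nabla_wY)^2+1_{v-w\in\mathcal B}\nabla_vY\,\nabla_wY\Big)dv\,dw .$$
The right side is at least $(1-\rho|\mathcal B|)\,\mathbb E[Y\mathcal LY]$. The nonzero spectrum of $\mathcal L$ therefore lies above $1/2$, which is (7).

Conditioning on $x,y$ being free gives the same process on the complement of $\{x,y\}+\mathcal B$, and the proof applies there unchanged.

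*3)* For $v\in\mathbb T^d$, let $Y_v$ be the operator on band-limited functions of $x''$ whose quadratic form is $\int1_{v+\mathcal B}(x',x'')|g(x'')|^2dx''$. It is positive semidefinite, with norm at most $e^{-100d}$. Its average over $v$ is $(|\mathcal B|/n)I$. By part 1, it suffices to bound $\|\sum_{v\in\Pi}Y_v\|$.

We use the matrix Chernoff inequality [16]. For independent positive semidefinite matrices of size at most $n$ and norm at most $L$, whose sum has expectation of norm $\mu_0$, the sum has norm at least $u\ge e\mu_0$ with probability at most $n(e\mu_0/u)^{u/L}$.

We have $\#\Pi\le e^{2d}n$ except with probability $\exp(-e^{2d})$. Condition on such a value of $\#\Pi$, and apply the inequality with $L=e^{-100d}$, $\mu_0\le e^{-98d}$ and $u=e^{-60d}$. ∎

## Appendix C. Proof of Lemma V.3

We prove the conclusion for the norm $\|\cdot\|_{p,2}$ in two passes: first with $p=2+20/\kappa$, then with $p=2s$.

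Let $f_w$ be the profile of $\psi_w$, and let $X_w=\|f_w\|_p$. Fix $y$, and omit it from $\psi_y$, $f_y$ and $X_y$. Set
$$h(u)=\min\{(u/t^3)^\nu,(u/t^3)^{d^3}\},\qquad \mathcal E=\mathbb E[\chi(y)h(X)].$$
The slope of $\log h$ as a function of $\log u$ lies between $d^3$ and $\nu$. By (5) and (11), $h(X)\le\Omega$ for every configuration. The number $\mathcal E$ does not depend on $y$. By Markov's inequality, it suffices to prove $\mathcal E\le\Omega\xi$.

### A. The $T$-equation

Let $S=\rho|a|^2(K')^2$, a function on $\mathbb T^D$ with integral at most one. Its $t$-fold convolution satisfies
$$\|S^{*t}\|_\infty\le\Big(\frac1N\sum_{|l|<N}(1-|l|/N)^t\Big)^D\le\Big(\frac3{\min\{N,t\}}\Big)^D .$$
By the choice of $D$ and interpolation with $L^1$, $\|S^{*t}\|_{p/2}\le e^{-9d}$. Define the random weight
$$\phi(x')=h(X)\sum_{j=0}^{t-1}(S^{*j}*f^{p-2})(x').$$
By Young's inequality and (5),
$$\|\phi\|_{p/(p-2)}\le t\,h(X)X^{p-2},\qquad\|\phi\|_\infty\le t^{p-1}h(X)X^{p-2}.\tag{15}$$
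The difference $\phi-S*\phi$ telescopes. Since $\|f\|_2^2\le Ce^{8d}$, Hölder's and Young's inequalities give
$$\int(\phi-S*\phi)f^2\ge h(X)(X^p-X^{p-2}),\qquad|\langle\phi\psi,u_y\rangle|\le t\,h(X)X^{p-1}.\tag{16}$$

Apply (12) with $v=\chi(y)P(\phi\psi)$. For a pair $(w,x')$, write $x=(x',w'')$, so that
$$P(\phi\psi)(w)=\int K'(w'-x')\phi(x')\psi(x)\,dx' .$$
Put $\chi_y(w)=\chi(w)1_{w-y\notin\mathcal B}$ and $b=b(w)$. Using (10), we obtain
$$\mathbb E\,\chi(y)\Big[\int(\phi-S*\phi)f^2-\langle\phi\psi,u_y\rangle\Big]=\rho\,\mathbb E\,\chi(y)\iint K'(w'-x')\,\psi(w)\,Z\,dx'dw,\tag{17}$$
where
$$Z=\phi(x')\Big(a\overline{\psi(x)}-|a|^2K'(w'-x')\overline{\psi(w)}\Big)-\chi_y(w)\phi^w(x')\Big(b\overline{\psi(x)}-|b|^2\overline{\Gamma(x,w)}\,\overline{\psi(w)}\Big).$$
Note that $\Gamma(x,w)=K'(w'-x')+\Delta(x,w)$.

### B. The error term

Assume that $y$ is free. We divide the pairs $(w,x')$ into four classes, each excluding the preceding ones.

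*a) Exceptional pairs.* These are the pairs for which (8) fails at $w'$ or at $x'$, and those for which $\chi_y(w)=1$ and one of the following holds:

- $|\Delta(w,w)|>4\lambda$ or $|\Delta(w,y)|>4\lambda$;
- $x$ is free and $|\Delta(x,w)|>4\lambda$;
- in the second pass, $\|f_w\|_\infty>t^4$.

A given pair is exceptional with probability at most $\Omega\xi$. This follows from (13) and Lemma V.2, and for the last condition from the first pass and (5). The contribution to (17) is thus at most $\Omega\xi$.

For all other pairs with $\chi_y(w)=1$, we have $|\psi(w)|\le5\lambda$, $b=a+O(\lambda)$ and $|b|\le2$. By (10),
$$|f^w-f|\le2|\psi(w)|f_w,\qquad|X^w-X|\le10\lambda X_w.\tag{18}$$

*b) Pairs with $\chi_y(w)=1$ and $X_w>2X$.* Both $X$ and $X^w$ are at most $\frac23X_w$. The integrand is therefore at most $e^{Cd}(2/3)^{d^3}\chi(w)h(X_w)$. The domain has volume at most $e^{50d^2}$, so the contribution is $o(1)\mathcal E$.

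*c) Pairs with $\chi_y(w)=1$ and $x$ free.* Put $\sigma=\nu\lambda=\lambda^{1/3}$. Since $X_w\le2X$, (18) gives $h(X^w)=(1+O(\sigma))h(X)$. Also $\|f_w\|_\infty\le J$, where $J=2tX$ in the first pass and $J=t^4$ in the second.

For $u,\tilde u\ge0$, considering separately the case $|\tilde u-u|\le\sigma u$ and its complement shows that
$$|\tilde u^{p-2}-u^{p-2}|\le C\sigma u^{p-2}+C(|\tilde u-u|/\sigma)^{p-2}.$$
Together with (18), this bounds $|\phi^w-\phi|$ by a constant times the square bracket below, and yields
$$|Z|\le C\Big[\sigma\phi(x')+t\,h(X)\big(J|\psi(w)|/\sigma\big)^{p-2}\Big]\big(|\psi(x)|+|\psi(w)|\big).$$

For the first term, apply Cauchy–Schwarz in $w''$, followed by (4) and (15). Its contribution to the double integral is at most
$$C\sigma\iint|K'(w'-x')|\,\phi(x')f(w')\big(f(x')+f(w')\big)dx'dw'\le C\sigma t^2h(X)X^p=o(1)h(X)X^p .$$
For the second term in the first pass, $J|\psi(w)|/\sigma\le\lambda^{1/2}X$ and $\lambda^{(p-2)/2}=e^{-10d}$. Its contribution is at most
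$$Ct^2e^{-10d}\|\psi\|_2^2\,h(X)X^{p-2}\le h(X)X^{p-2}.$$
In the second pass, Hölder's inequality bounds its contribution by
$$Ct^2(t^4/\sigma)^{2\vartheta}h(X)\|\psi\|_p^p .$$
Lemma V.1 in the variable $x''$ gives $\|\psi\|_p^p\le0.65^{\vartheta(d-D)}X^p$. Since $\kappa\le\vartheta/1000$, the last display is $o(1)h(X)X^p$.

*d) The remaining pairs.* Here $\chi_y(w)=0$ or $x$ is not free. If $\chi_y(w)=1$, then $X^w\le2X$ by (18). Thus (11) and (15) give
$$|Z|\le Ce^{4d}t^{p-1}h(X)X^{p-2}\big(|\psi(x)|+|\psi(w)|\big).$$
Fix $w'$ and $x'$. By (8) and the bound on the slices of $\mathcal B$, the values of $w''$ in this class contribute at most $3e^{-60d}f(w')^2$ to $\int|\psi(w)|^2dw''$. By Cauchy–Schwarz and $t^p\le Ce^{3d}$, the contribution to the double integral is at most
$$Ce^{4d}t^pe^{-30d}\|\psi\|_2^2\,h(X)X^{p-2}\le h(X)X^{p-2}.$$

### C. Conclusion

Combining these bounds with (16) and (17) gives
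$$\mathbb E\Big[\chi(y)h(X)\big(\tfrac12X^p-tX^{p-1}-CX^{p-2}\big)\Big]\le o(1)\mathcal E+\Omega\xi .$$
If $X\ge t^3/2$, the expression in parentheses is at least one. Otherwise its modulus is at most $\Omega$, and $h(X)\le2^{-\nu}\le\xi$. Hence $\mathcal E\le o(1)\mathcal E+\Omega\xi$, as required. ∎

## Appendix D. Proof of Lemma V.4

In parts A–C we fix $z\in\mathcal D$. We assume that (13) holds on the vertical segment from $z$ to the top of $\mathcal D$, with $2^{-\nu}\le\xi\le e^{-\nu/2}$. Errors of size $\Omega\xi$ are then doubly exponentially small in $d$.

Call $w$ *good* if it is free, $|\Delta(w,w)|\le4\lambda$ and $\|\psi_w\|_{2s,2}\le t^3$. By Lemmas V.2 and V.3,
$$\mathbb P(w\text{ free but not good})\le\Omega\xi,\qquad\mathbb P(w\text{ not good})\le Ce^{-100d}.\tag{19}$$
On these events we use the bounds (11). For good $w$, we have $b(w)=a+O(\lambda)$. Moreover, Lemma V.1, (4) and (5) give
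$$\|\psi_w\|_{2s}^{2s}\le t^{6s}\,0.65^{0.99\vartheta d}\le0.66^{\vartheta d},\qquad\|\psi_w\|_4^4\le t^8\,0.66^{\vartheta d}\le\lambda^{20}.\tag{20}$$

Put
$$\delta=\Delta(0,0),\qquad\mu=\mathbb E\delta,\qquad V=\operatorname{Var}\delta,\qquad U=\mathbb E\|\psi_0\|_4^4 .$$
Since $\nabla_w\delta=-b(w)\psi_0(w)^2$, we get from (7), (19) and (20)
$$|\mu|\le5\lambda,\qquad U\le2\lambda^{20},\qquad V\le CU+e^{-40d}.\tag{21}$$

### A. The mean of a diagonal entry

Take $v=u_y$ in (12) and integrate over $y$. Translation invariance gives
$$\mu=\rho\,\mathbb E\big[(a-\chi(0)b(0))(1+\delta)\big].$$
Let $g(u)=u^2/(1+au)$ and $A=(1-\rho a^2)/(1-a)$. If $0$ is good, the expression in the square brackets equals $a^2\delta+a^2(1-a)g(\delta)$. On this event we also have
$$g(\delta)=g(\mu)+g'(\mu)(\delta-\mu)+(1+O(\lambda))(\delta-\mu)^2 .$$
Since $1/|1-a|=|1+m|\le2e^{4d}$, it follows that
$$A\mu-\rho a^2g(\mu)=\rho a^2\,\mathbb E(\delta-\mu)^2+O(\lambda V+e^{-40d}).\tag{22}$$

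Let $\zeta>0$ be such that $\zeta^2$ is the minimum of $1$ and the distance from $z$ to $\{z_-,z_+\}\setminus\{0\}$. Then $\zeta$ is nondecreasing in $\eta$, and $|A|$ is comparable to $\zeta$. Indeed, $|a|$ is comparable to $1/(1+|z|)$. For $\rho>1$ we use (9) and $1-\rho^{-1/2}\le|1-a|\le2$. For $\rho=1$ we use $|A|^2=|a||z-4|$.

We claim that if a number $\omega\in(0,\lambda]$ bounds $|A\mu-\rho a^2g(\mu)|$ on the whole segment, then on that segment
$$|\mu|\le\frac{C\omega}{\zeta+\sqrt\omega}.\tag{23}$$
To see this, note that $|A||\mu|\le\omega+2|\mu|^2$. Choose $C_1$ so that $\zeta\ge C_1\sqrt\omega$ implies $|A|^2>8\omega$. The part of the segment where $\zeta\ge C_1\sqrt\omega$ is an interval containing the top. On it the equality $|\mu|=|A|/4$ is impossible, and $|\mu|<|A|/4$ at the top. By continuity, $|\mu|<|A|/4$ throughout this interval, so $|\mu|\le2\omega/|A|$.

On the rest of the segment $|A|\le C\sqrt\omega$, so $|\rho a^2|\ge1/2$. Then $|\mu|^2/4\le\omega+|A||\mu|$, which gives $|\mu|\le C\sqrt\omega$. This proves (23).

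In particular, (21)–(23) give $|\mu|\le C\lambda^{10}$.

### B. The mean of a column

Let $b_0=\mathbb E[\chi(0)b(0)]$ and $Q(w)=\mathbb E[(\chi(w)b(w)-b_0)\psi_y(w)]$. Equation (12) with deterministic $v$ gives
$$(1-\rho(a-b_0))\,\mathbb E\psi_y=u_y-\rho PQ .$$
By (10), (19) and (21), $|a-b_0|\le C\lambda^{10}$ and $\operatorname{Var}(\chi(w)b(w))\le C(U+e^{-40d})$. The Cauchy–Schwarz and Minkowski inequalities give
$$\|Q\|_{2s,2}^2\le C(U+e^{-40d})\,\mathbb E\|\psi_y\|_{2s,2}^2\le Ct^6(U+e^{-40d}).$$
By (5), for $q=4$ and $q=\infty$,
$$\|\mathbb E\psi_y-u_y\|_q\le C\lambda^{10}\|K\|_q+Ct^4(U+e^{-40d})^{1/2}.$$
Using $U\le2\lambda^{20}$, we conclude that
$$|\mathbb E\Delta(x,y)|\le\lambda^9,\qquad\|\mathbb E\psi_0-K\|_4^4\le\lambda(\epsilon+U).\tag{24}$$

### C. Concentration

We derive a tail bound from the Poincaré inequality, in the manner of Gromov and Milman [17]. Let $\mathbb P'$ be the law conditioned on $x,y$ being free. Let $Y$ be the real or imaginary part of $\pm\Delta(x,y)$. Then
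$$|\nabla_wY|\le|b(w)\psi_x(w)\psi_y(w)| .$$
At a cost of $\Omega\xi$ in the conditional form of (7), we may assume that $x,y,w$ are good and that $|\psi_x(w)|,|\psi_y(w)|\le5\lambda$. The increments are then at most $\tau=50\lambda^2$. By (20), the integral of their squares is at most $4\lambda^{20}$.

The conditional variance of $Y$ is thus $O(\lambda^{20})$. Conditioning changes the mean by $O(e^{-96d})$. By (24), a conditional median $Y_0$ of $Y$ is $O(\lambda^9)$.

For $u\ge Y_0$, apply the conditional form of (7) to $\min\{1,(Y-u)_+/\tau\}$. An increment of size at most $\tau$ does not change this function when $Y<u-\tau$. Therefore
$$\tfrac12\,\mathbb P'(Y\ge u+\tau)\le C\lambda^{16}\,\mathbb P'(Y\ge u-\tau)+\Omega\xi .$$
Iteration gives $\mathbb P'(Y\ge Y_0+2\tau\lceil\nu\rceil)\le2^{-\nu}+\Omega\xi$. Since $\tau\nu=50\lambda^{4/3}=o(\lambda)$, we obtain
$$\mathbb P\big(x,y\text{ free},\ |\Delta(x,y)|>\lambda\big)\le\Omega\xi.\tag{25}$$

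### D. Induction on the distance from the real axis

Fix $E$. Put $\gamma=\lambda^{3/5}$ and $\xi_j=e^{jd^5}2^{-\nu}$. We show, for $0\le j\le4d^3/\gamma$, that the probability in (25) is at most $\xi_j$ whenever
$$\eta\ge\max\{e^{d^3}(1+\gamma)^{-j},\,e^{-4d}\}.$$
These ranges cover $\mathcal D$. Also $4\xi_j\le e^{-\nu/2}$, because $d^8/\gamma=o(\nu)$. The lemma will therefore follow.

For $j=0$ the probability is zero, since $\|\Gamma-I\|\le C(1+\|R\|)/\eta\le\lambda$.

For the induction step, take $\eta$ in the range for $j+1$. Then $(1+\gamma)\eta$ and $(1+2\gamma)\eta$ are in the range for $j$. Outside an event of probability $4\xi_j$, if $x,y$ are free, we have $|\Delta|\le\lambda$ for the pairs $(x,x)$, $(y,y)$, $(x,y)$ at height $(1+\gamma)\eta$, and for $(x,y)$ at height $(1+2\gamma)\eta$.

Let $G=m\Gamma$. The spectral theorem gives, for $l\ge1$,
$$|\partial_z^lG(x,y)|\le l!\,\eta^{-l}|G(x,x)G(y,y)|^{1/2},\qquad|\partial_z^lm|\le l!\,\eta^{-l}|m| .$$
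Hence $|m|$, $|G(x,x)|$ and $|G(y,y)|$ vary by bounded factors between the heights $\eta$ and $(1+2\gamma)\eta$. It follows that $|\partial_z^2\Delta(x,y)|\le C/\eta^2$ there. Linear extrapolation gives $|\Delta(x,y)|\le3\lambda+C\gamma^2\le4\lambda$ at height $\eta$.

Thus (13) holds with $\xi=4\xi_j$ throughout the range for $j+1$. By (25), the probability in question is at most $4\Omega\xi_j\le\xi_{j+1}$. ∎

## Appendix E. Proof of Lemma V.5

By Lemma V.4, the estimates (19)–(24) hold throughout $\mathcal D$ with $\xi=e^{-\nu/2}$.

### A. The column $\psi_0$ is close to $K$ in $L^4$

Let $W=\mathbb E\|\psi_0-K\|_4^4$. We prove that
$$U\le C\epsilon,\qquad W\le C\epsilon e^{-cd}.\tag{26}$$

For a centered variable $Y$, put $I_j=\int\chi(w)|\nabla_wY|^jdw$. Applying (7) to $Y$ and to $|Y|^2$ gives
$$\mathbb E|Y|^4\le C(\mathbb EI_2)^2+C\,\mathbb E[|Y|^2I_2]+C\,\mathbb EI_4 .$$
By Cauchy–Schwarz, $\mathbb E|Y|^4\le C\,\mathbb E[I_2^2+I_4]$.

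Apply this to $Y=\psi_0(y)-\mathbb E\psi_0(y)$ and integrate over $y$. Let $\mathcal G$ be the set of good locations, and let
$$B(y)=\int_{\mathcal G}|\Gamma(y,w)|^2|\psi_0(w)|^2dw .$$
By (10), (19) and (20),
$$\mathbb E\|\psi_0-\mathbb E\psi_0\|_4^4\le C\,\mathbb E\int B(y)^2dy+C\lambda^{20}U+\Omega\xi.\tag{27}$$

Both $\|B\|_\infty$ and $\|B\|_1$ are at most $Ce^{16d}$. The event $0\notin\mathcal G$ therefore contributes $O(e^{-68d})$ to $\mathbb E\int B^2$. By (8), applied to each $\psi_w$, the locations $y$ that are not free contribute $O(e^{-28d})$. Those that are free but not good contribute $\Omega\xi$.

It remains to bound $\int_{\mathcal G}B^2$ when $0\in\mathcal G$. By (20) and symmetry, the kernel $|\Gamma|^2$ on $\mathcal G\times\mathcal G$ has rows and columns of $L^s$ norm at most $0.66^{d\vartheta/s}$. By Young's inequality for integral operators, the same number bounds its norm from $L^q$ to $L^2$, where $1/q=3/2-1/s$.

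Since $1<s<4/3$, we have $s<q<2$. Define $\sigma\in(0,1)$ by $1/q=\sigma/s+(1-\sigma)/2$, so that $(1+\sigma)\vartheta/s=\sigma/2$. Interpolating the norm of $|\psi_0|^2$ between $L^s$ and $L^2$ gives
$$\int_{\mathcal G}B^2\le0.66^{\sigma d}\,\|\psi_0\|_4^{4(1-\sigma)}.$$
With (24), (27) and Jensen's inequality, this yields
$$W\le C\,0.66^{\sigma d}\,U^{1-\sigma}+C\lambda(\epsilon+U).$$
Now $0.66^d\le0.99^d\epsilon$, so $W\le Ce^{-cd}(\epsilon+U)$. Since $U\le8\epsilon+8W$, (26) follows.

### B. The fluctuation of a diagonal entry

Let $L=\sum_{w\in\Xi}K(w)^2$. Then
$$\nabla_w(\delta+aL)=aK(w)^2-b(w)\psi_0(w)^2 .$$
By (7), (19), (26) and Cauchy–Schwarz,
$$\operatorname{Var}(\delta+aL)\le C\lambda^2U+C\sqrt{W(U+\epsilon)}+\Omega\xi\le C\epsilon e^{-cd}.$$

The corresponding sum $L_\Pi$ over $\Pi$ has variance $\rho\epsilon$ and a bounded third moment. In the coupling of Lemma V.2, $0\le L_\Pi-L\le L_\Pi$, and (6) gives $\mathbb E(L_\Pi-L)\le\rho^2e^{-100d}$. By Cauchy–Schwarz, $\mathbb E(L_\Pi-L)^2\le Ce^{-50d}$. Consequently
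$$\mathbb E(\delta-\mu)^2=\rho a^2\epsilon+O(\epsilon e^{-cd}).$$

### C. The Stieltjes transform

By (21) and (26), $V\le C\epsilon$. Equation (22) becomes
$$A\mu=\rho^2a^4\epsilon+O\big(|\mu|^2+\epsilon e^{-cd}\big).$$
Applying (23) with $\omega=C\epsilon$ gives $|\mu|^2\le C\epsilon^2/(\epsilon+\min\{\eta,1\})$.

Finally, $\tilde m=m(1+\mu)$ and $m/A=a/(1-\rho a^2)$. By (9),
$$|m/A|=|(z-z_+)(z-z_-)|^{-1/2}\le\frac C{\eta+\sqrt\eta}.$$
Multiplying the equation for $A\mu$ by $m/A$ proves the lemma. ∎

## Appendix F. Large bandwidths

Let $F^{(N)}$ be the expected eigenvalue distribution function of the sum (2) over $\Pi$. We show that, for $\ell\ge2$ and $N,N'\ge\ell^2$,
$$\int|F^{(N)}-F^{(N')}|\,dx\le Cd\,\ell^{-1/3}.\tag{28}$$

Choose $J=\lfloor N/\ell\rfloor$ disjoint intervals of length $\ell$ in $\mathbb T$. Put $\tilde k(x,y)=\sin(\pi(x-y))/(\pi(x-y))$ if $x,y$ lie in the same interval, and $\tilde k(x,y)=0$ otherwise. Then
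$$\frac1N\iint\tilde k^2\le\frac1N\iint k(x-y)^2=1,\qquad\frac1N\iint\big(k(x-y)-\tilde k(x,y)\big)^2\le\frac{C\log\ell}\ell .$$
For the second bound, the kernels differ by $O(1/N)$ within an interval. The points $x$ outside all intervals contribute at most $\ell/N$. The remaining pairs contribute $O(\log\ell/\ell)$, because $|k(x)|\le\min\{1,1/(2|x|)\}$.

Let $\tilde K$ be the $d$-fold tensor power of $\tilde k$. Telescoping the tensor product gives
$$\frac1n\iint\big(K(x-y)-\tilde K(x,y)\big)^2\le Cd^2\,\frac{\log\ell}\ell .$$
Let $\mathbf H$ and $\tilde{\mathbf H}$ be the matrices of these two kernels on $\Pi$. Their diagonals differ at no more than $\rho nd/\ell$ points on average. Thus $\mathbb E\|\mathbf H-\tilde{\mathbf H}\|_{\rm HS}^2\le Cnd^2\log\ell/\ell$. For a 1-Lipschitz function $g$ with $g(0)=0$, the Hoffman–Wielandt and Cauchy–Schwarz inequalities give
$$n^{-1}\big|\mathbb E\operatorname{Tr}g(\mathbf H)-\mathbb E\operatorname{Tr}g(\tilde{\mathbf H})\big|\le Cd\,\ell^{-1/3}.$$

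The matrix $\mathbf H$ has the same nonzero eigenvalues as the sum (2). Apart from zero rows and columns, $\tilde{\mathbf H}$ consists of $J^d$ positive semidefinite blocks, whose law does not depend on $N$. Hence
$$n^{-1}\mathbb E\operatorname{Tr}g(\tilde{\mathbf H})=(J\ell/N)^d\,\Lambda(g),$$
where $\Lambda(g)$ does not depend on $N$ and $|\Lambda(g)|\le\rho$. Since $1-d/\ell\le(J\ell/N)^d\le1$, taking the supremum over $g$ proves (28).

Now let $N>e^{25d}$. Take $\ell=e^{12d}$ and an odd $N'\in[e^{24d},e^{25d}]$. By (28) and monotonicity,
$$F^{(N')}(x-e^{-2d})-Cde^{-2d}\le F^{(N)}(x)\le F^{(N')}(x+e^{-2d})+Cde^{-2d}.$$
The values of $\epsilon$ for $N$ and $N'$ differ by at most $de^{-48d}$. Since $\Phi$ is Hölder continuous with exponent $1/2$, the estimate already proved for $N'$ transfers to $N$ with an additional error $O(e^{-d})$. Replacing $\Pi$ with $r$ independent points, as before, gives (14). The bound is uniform in $N$, so it passes to the weak limit $M=\infty$. ∎
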